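\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm,tcolorbox}
\usepackage[margin=1in]{geometry}

\newtheorem{Theorem}{Theorem}
\newtheorem{Assumption}{Assumption}
\newtheorem{Definition}{Definition}
\newtheorem{Lemma}{Lemma}
\newtheorem{Proposition}{Proposition}
\newtheorem{Remark}{Remark}

\newcommand{\inr}[1]{\langle #1\rangle}
\newcommand{\R}{\mathbb R}
\newcommand{\E}{\mathbb E}
\newcommand{\bB}{\mathbb B}
\newcommand{\cC}{\mathcal C}
\newcommand{\cN}{\mathcal N}
\newcommand{\cO}{\mathcal O}
\newcommand{\cT}{\mathcal T}
\newcommand{\eps}{\varepsilon}

\title{Two rounds of label queries are nearly optimal for Huber regression, and one round is not}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study active regression. A design of $N$ vectors in $\R^d$ is known, the labels are arbitrary and hidden, and one must minimize the total loss up to a factor $1+\eps$ while reading few labels. For every even convex loss with at most quadratic growth, we show that
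\[
O\Big(\frac{d}{\eps^2}\log^4\frac d\eps+\frac{d}{\eps}\,\frac{\log(N/d)}{\log(1/\eps)}\Big)
\]
labels, read in two rounds, are enough. For Huber's loss, every adaptive procedure needs this many labels, apart from the factor $\log^4(d/\eps)$. The label complexity is thus determined up to an absolute constant when $N$ is large. With a single round it is $d\eps^{-2}\log(N/d)$, up to powers of $\log(d/\eps)$. The best earlier bound we know of is $d^{4-2\sqrt2}\,\mathrm{poly}(\eps^{-1}\log N)$. The analysis treats the large residuals that a procedure fails to notice as malicious outliers.
\end{abstract}

\section{Introduction}

Let $X_1,\dots,X_N$ be vectors in $\R^d$, let $Y_1,\dots,Y_N$ be real labels and let $\ell:\R\to\R^+$ be a loss function. The total loss of $t\in\R^d$ is
\[
F(t)=\sum_{i=1}^N\ell\big(\inr{X_i,t}-Y_i\big).
\]
We write $t^*$ for a minimizer of $F$ and $F^*=F(t^*)$. In \emph{active regression} the design is free, but each label must be paid for. No model links the labels to the design. The task is to read as few labels as possible and return $\hat t$ such that
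\begin{equation}\label{goal}
F(\hat t)\le(1+\eps)F^*.
\end{equation}

For power losses this task is well understood. The squared loss needs of order $d/\eps$ labels \cite{CP19}. Up to logarithms, the absolute loss needs $d/\eps^2$ labels \cite{CD21,PPP21}, and $|u|^q$ with $1<q<2$ needs $d/\eps$ labels \cite{MMWY22}. In these results $N$ plays no role, and all the labels can be chosen before any is read. The standard loss of robust regression \cite{Huber64} is not a power:
\[
H(u)=\begin{cases}u^2/2&\text{if }|u|\le1,\\ |u|-1/2&\text{if }|u|>1.\end{cases}
\]
Another threshold than $1$ amounts to rescaling the data. This leaves a basic question.
\begin{center}
How many labels does Huber regression need?
\end{center}
Chen and Derezi\'nski \cite{CD21} asked for label-efficient procedures for such losses. Musco, Musco, Woodruff and Yasuda \cite{MMWY22} obtained the upper bounds
\begin{equation}\label{old}
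d^{2}\,\mathrm{poly}\Big(\frac{\log N}{\eps}\Big)\qquad\text{and}\qquad d^{4-2\sqrt2}\,\mathrm{poly}\Big(\frac{\log N}{\eps}\Big),
\end{equation}
the first for general losses with at most quadratic growth and the second for $H$. The lower bound inherited from the absolute loss is $d/\eps^2$. The gap concerns all three parameters.

\subsection{Setting}

Zero vectors can be discarded, and $\R^d$ can be replaced by the span of the design. The first assumption is therefore only a normalization.

\begin{Assumption}\label{as:design}
The vectors $X_1,\dots,X_N$ are nonzero and span $\R^d$.
\end{Assumption}

\begin{Assumption}\label{as:loss}
The loss $\ell$ is even, convex and vanishes only at $0$. The map $u\mapsto\ell(u)/u^2$ is non-increasing on $(0,\infty)$.
\end{Assumption}

Assumption~\ref{as:loss} holds for $H$, for $\sqrt{1+u^2}-1$, for $\log\cosh u$, for $|u|-\log(1+|u|)$, and for $|u|^q$ with $1\le q\le2$.

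The labels are fixed in advance, and probabilities refer to the randomness of the procedure. A procedure is \emph{adaptive} if each query may depend on the earlier answers. It has \emph{one round} if the queried set is drawn before any label is read. For the loss $H$, let $Q(N,d,\eps)$ be the smallest $q$ for which some adaptive procedure always reads at most $q$ labels and achieves \eqref{goal} with probability at least $2/3$, for every design of at most $N$ vectors and all labels. Define $Q_1(N,d,\eps)$ in the same way with one-round procedures.

\subsection{Our contributions}

The gap above raises three questions.
\begin{enumerate}
\item \textit{Can the order $d/\eps^2$ of the absolute loss be reached without homogeneity?}
\item \textit{Must the number of labels grow with $N$?}
\item \textit{Does adaptivity help?}
\end{enumerate}
The following statement answers the first two.

\begin{tcolorbox}
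For $\eps\le1/240$ and $N\ge d/\eps^2$,
\[
c\Big(\frac d{\eps^2}+\frac d\eps\,\frac{\log(N/d)}{\log(1/\eps)}\Big)\le Q(N,d,\eps)\le C\Big(\frac d{\eps^2}\log^4\frac d\eps+\frac d\eps\,\frac{\log(N/d)}{\log(1/\eps)}\Big).
\]
The upper bound uses two rounds and holds for every loss satisfying Assumption~\ref{as:loss}.
\end{tcolorbox}

Huber's loss lies between the squared and the absolute loss, yet it is harder than both. Even for $d=1$ and fixed $\eps$ it needs of order $\log N$ labels. The answer to the third question also differs from the case of powers.

\begin{tcolorbox}
In the same range, $Q_1(N,d,\eps)$ equals $d\eps^{-2}\log(N/d)$ up to powers of $\log(d/\eps)$. For large $N$, a second round divides the number of labels by at least $c/\eps$, and further rounds gain at most a constant factor.
\end{tcolorbox}

Our starting point is Chinot's analysis of regression with corrupted labels \cite{Chinot19}. There, convexity reduces the study of the empirical minimizer to a single sphere around the target. On that sphere, a local Bernstein condition provides a gain from the clean observations. This gain absorbs the effect of the corrupted labels, which is linear in their proportion.

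In active regression no label is corrupted, but a label that is not read can take any value. We use both halves of the argument. The reduction to a sphere shows that a sample only has to be accurate near one scale, that of $F^*$ (Proposition~\ref{prop:loc}). The absorption step shows that large residuals on a set of small \emph{influence} cannot spoil a candidate that fits the other labels (Proposition~\ref{prop:out}). A cheap first round therefore either finds a good candidate or locates the scale of $F^*$. The expensive sample is drawn only near that scale.

\begin{Remark}
We do not remove the factor $\log^4(d/\eps)$ from the first term. The lower bounds are for Huber's loss. They make the upper bounds nearly optimal for the class in Assumption~\ref{as:loss}, but not for each of its members.
\end{Remark}

\subsection{Related Literature}

Row sampling for power losses rests on Lewis weights \cite{Lewis78,BLM89}, which Cohen and Peng \cite{CP15} compute by a contraction. To handle hidden labels, \cite{CD21,PPP21,MMWY22} control differences of losses rather than the losses themselves, and so do we. Powers $q>2$ are treated in \cite{MMWY22,WY23}. Recent work concerns single-index models \cite{GTX24,ILTW26} and constrained least squares \cite{GKM26}, again with power losses.

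Sampling for Huber's loss with known labels goes back to Clarkson and Woodruff \cite{CW15}. The paper \cite{MMWY22} bounds the total sensitivity of general losses by $d$ times a power of $\log N$, and gives examples in which it grows with $N$. Jambulapati, Lee, Liu and Sidford \cite{JLLS24} construct sparsifiers of size nearly linear in $d$, also with known labels. We take from them the use of Lewis-type weights at several scales, and the chaining metric built on $\sqrt\ell$.

Combining \cite{JLLS24} with the devices of \cite{CD21,MMWY22} should already give a one-round bound that is nearly linear in $d$, with additional powers of $\log N$. We have not seen this stated. We regard the joint dependence on $(N,d,\eps)$, the two-round procedure and the lower bounds involving $N$ as the main contributions.

Statistical models in which only the labels are contaminated are studied in \cite{DT19,Chinot19,DGKPX26}. The local Bernstein condition used in \cite{Chinot19} comes from \cite{CLL20}. In these works the design is random and all labels are observed.

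\medskip
Section~\ref{sec:one} treats one-round procedures and Section~\ref{sec:two} treats two-round procedures. The lower bounds are proved in Appendix~\ref{app:lower}, the properties of the weights in Appendix~\ref{app:weights}, and the upper bounds in Appendix~\ref{app:main}.

\paragraph{Notations}
The letters $c,C$ denote positive absolute constants that may vary between occurrences. Throughout, $\eps\in(0,1/2]$. We write $a\wedge b$ and $a\vee b$ for the minimum and the maximum. Inequalities between vectors are coordinatewise. A power of two may have a negative exponent. We set
\[
\Phi(h)=\sum_{i=1}^N\ell(\inr{X_i,h}),\qquad \bB(R)=\{h\in\R^d:\Phi(h)\le R\},\qquad \varphi_0(z)=|z|\wedge z^2 .
\]
The set $\bB(R)$ is convex and compact, and does not depend on the labels.

\section{One-round procedures}\label{sec:one}

Given $p_1,\dots,p_N\in(0,1]$, draw independent Bernoulli variables $\delta_i$ with means $p_i$ and read the labels for which $\delta_i=1$. This gives access to
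\begin{equation}\label{Ftilde}
\tilde F(t)=\sum_{i=1}^N\frac{\delta_i}{p_i}\,\ell\big(\inr{X_i,t}-Y_i\big).
\end{equation}
This section chooses the $p_i$ so that minimizers of $\tilde F$ nearly minimize $F$.

\subsection{Complexity measures and parameters}

Call \emph{gauge} an even function $\varphi\ge0$ that vanishes only at $0$ and satisfies
\begin{equation}\label{scale}
\varphi(u)\,\varphi_0(z)\le\varphi(uz)\le\varphi(u)\,(|z|\vee z^2)\qquad\text{for all }u,z\in\R .
\end{equation}
Equivalently, on $(0,\infty)$, $\varphi(u)/u$ is non-decreasing and $\varphi(u)/u^2$ is non-increasing. Both $\ell$ and $\varphi_0$ are gauges. Since $\sqrt{\ell(u)}$ is non-decreasing and $\sqrt{\ell(u)}/u$ is non-increasing on $(0,\infty)$, we also have
\begin{equation}\label{tri}
\sqrt{\ell(u+v)}\le\sqrt{\ell(u)}+\sqrt{\ell(v)},\qquad \ell(u+v)\le2\ell(u)+2\ell(v).
\end{equation}
Summing over the observations gives
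\begin{equation}\label{FPhi}
\Phi(t-t')\le2F(t)+2F(t'),\qquad F(t)\le2F(t')+2\Phi(t-t').
\end{equation}

\begin{Definition}\label{def:weights}
For a gauge $\varphi$, a scale $\theta>0$ and $s\in(0,\infty)^N$, let
\[
M_\varphi(s)=\sum_{j=1}^N\frac{\varphi(s_j)}{s_j^2}X_jX_j^\top,\qquad \cT^\varphi_\theta(s)_i=\big(\theta\,X_i^\top M_\varphi(s)^{-1}X_i\big)^{1/2}.
\]
Let $s^\varphi(\theta)$ be the fixed point of $\cT^\varphi_\theta$. The \textbf{weights at scale $\theta$} are $\tau_i^\varphi(\theta)=\varphi(s_i^\varphi(\theta))/\theta$. We write $s^0,\tau^0$ when $\varphi=\varphi_0$.
\end{Definition}

\begin{Lemma}\label{lem:weights}
Let $\varphi$ be a gauge, $\theta>0$ and $\Phi_\varphi(h)=\sum_i\varphi(\inr{X_i,h})$.
\begin{enumerate}
\item[a)] The fixed point exists and is unique. If $\cT_\theta^\varphi(s)\ge s$, then $s^\varphi(\theta)\ge s$. For $\lambda\ge1$, $s^\varphi(\lambda\theta)\ge\sqrt\lambda\,s^\varphi(\theta)$.
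\item[b)] Write $s_i=s_i^\varphi(\theta)$ and $\tau_i=\tau_i^\varphi(\theta)$. There are unit vectors $e_i$ and a linear bijection $h\mapsto y$ of $\R^d$ such that $\inr{X_i,h}=s_i\inr{e_i,y}$ and $\sum_i\tau_ie_ie_i^\top=I_d$. In particular $\tau_i\le1$ and $\sum_i\tau_i=d$.
\item[c)] If $w_i\ge0$ and $\sum_iw_i\tau_ie_ie_i^\top\succeq\kappa I_d$, then
\[
\sum_iw_i\,\varphi(\inr{X_i,h})\ge\theta\sum_iw_i\tau_i\,\varphi_0(\inr{e_i,y})\ge\kappa\,\theta\,\varphi_0(\|y\|_2).
\]
\item[d)] If $\Phi_\varphi(h)\le\theta$, then $\|y\|_2\le1$. If $\|y\|_2\le1$, then $|\inr{X_i,h}|\le s_i$ for all $i$ and $\Phi_\varphi(h)\le\theta\sqrt d$.
\end{enumerate}
\end{Lemma}

The scale $\theta$ ranges over all of $(0,\infty)$. Nevertheless, a logarithmic number of scales of the single gauge $\varphi_0$ dominate every scale of every loss.

\begin{Lemma}\label{lem:dom}
For all $i$ and $\theta>0$,
\[
\tau_i^\ell(\theta)\le\sigma_i:=\frac dN+2\sum_{k=0}^{\lceil\log_2(N/d)\rceil}\tau_i^0(2^k).
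\]
Moreover $\sum_i\sigma_i\le Cd\log(2N/d)$.
\end{Lemma}

\subsection{Localization and main result}

Set $J=\lceil\log_2d\rceil$ and $\alpha=C_0\,\eps^{-2}\log^3(d/\eps)$, where $C_0$ is a large absolute constant. We say that $(p_i)$ \textbf{covers the scale $R>0$} if
\[
p_i\ge1\wedge\alpha\,\tau_i^\ell(2^{-j}R)\qquad\text{for all $i$ and all }0\le j\le J .
\]

\begin{Proposition}\label{prop:loc}
Let $\cC\subset\R^d$ be closed and convex, let $t_\cC$ minimize $F$ over $\cC$, and let $V=F(t_\cC)$. Suppose that $(p_i)$ covers a scale $R>0$ such that $R\ge8V$ or $\cC\subset t_\cC+\bB(R)$. With probability at least $0.99$, every minimizer $\hat t$ of $\tilde F$ over $\cC$ satisfies
\[
\hat t\in t_\cC+\bB(R)\qquad\text{and}\qquad F(\hat t)\le V+\eps\,\frac{R+V}{20}.
\]
In particular $F(\hat t)\le(1+\eps)V$ if $R\le16V$.
\end{Proposition}

Covering one scale costs $\alpha d(J+1)$ labels on average, whatever $N$ is. If $F^*>0$ were known up to a factor $2$, this would be the whole cost. Without that knowledge, a one-round procedure covers every scale.

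\begin{Theorem}\label{thm:one}
Under Assumptions~\ref{as:design} and~\ref{as:loss}, take $p_i=1\wedge\alpha\sigma_i$. The expected number of labels read is at most
\[
C\,\frac d{\eps^2}\,\log^3\Big(\frac d\eps\Big)\log\Big(\frac{2N}d\Big).
\]
With probability at least $0.99$, every minimizer of $\tilde F$ over $\R^d$ satisfies \eqref{goal}.
\end{Theorem}

A bound on the expected number of labels yields a sure bound: stop when ten times this number would be exceeded. This lowers the probability of success by at most $0.1$.

\subsection{A concrete example: Huber's loss}

For Huber's loss, a one-round procedure does have to pay for each of many separated scales.

\begin{Theorem}\label{thm:oneH}
If $\eps\le1/240$ and $N\ge d/\eps^2$, then
\[
c\,\frac d{\eps^2}\,\frac{\log(N/d)}{\log(1/\eps)}\le Q_1(N,d,\eps)\le C\,\frac d{\eps^2}\,\log^3\Big(\frac d\eps\Big)\log\Big(\frac Nd\Big).
\]
\end{Theorem}

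\section{Two-round procedures}\label{sec:two}

It is tempting to estimate $F^*$ first and then apply Proposition~\ref{prop:loc}. This is impossible with few labels, because one unread label can make $F^*$ arbitrarily large. We show that when such an estimate is far too small, the second round is not needed.

\subsection{Influence and the outlier inequality}

Set $\eta=\eps/8$.

\begin{Definition}
The \textbf{influence} of observation $i$ is
\[
\pi_i=\frac dN+\frac1\eta\sum_{k=0}^{k_1}\tau_i^0(\eta^{-k}),\qquad k_1=\Big\lceil\frac{\log(N/d)}{\log(1/\eta)}\Big\rceil .
\]
For $\cO\subset\{1,\dots,N\}$, let $\pi(\cO)=\sum_{i\in\cO}\pi_i$.
\end{Definition}

The scales are now spaced by a factor $1/\eta$. By Lemma~\ref{lem:weights} b),
\begin{equation}\label{sumpi}
\sum_{i=1}^N\pi_i\le\frac d\eta\Big(3+\frac{\log(N/d)}{\log(1/\eta)}\Big).
\end{equation}

\begin{Lemma}\label{lem:infl}
If $\pi_i<1$, then $\eta\,\ell(\inr{X_i,h}/\eta)\le\pi_i\,\Phi(h)$ for all $h\in\R^d$.
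\end{Lemma}

The next inequality is our version of the argument of \cite{Chinot19}. The influence $\pi(\cO)$ takes the place of the proportion of outliers.

\begin{Proposition}\label{prop:out}
Let $t\in\R^d$ and $r_i=\inr{X_i,t}-Y_i$. For every $\cO$ with $\pi(\cO)\le1/5$,
\[
F(t)-F^*\le2\sum_{i\notin\cO}\ell(r_i)+2\eta F(t).
\]
\end{Proposition}

The residuals in $\cO$ may carry almost all of $F(t)$. They still create a relative error of only $2\eta$. We also need a rough first candidate, which the following weights provide.

\begin{Lemma}\label{lem:pilot}
From the design alone one can draw weights $w_i\ge0$, at most $Cd\log(2N)$ of them nonzero, such that $\E w_i\le4\log(eN)$ for all $i$ and, almost surely,
\[
\Phi(h)\le4d^{3/2}\log(eN)\sum_iw_i\,\ell(\inr{X_i,h})\qquad\text{for all }h\in\R^d .
\]
\end{Lemma}

\subsection{The procedure and main result}

Let $\Delta=13000\,d^{3/2}\log^2(eN)$. Different steps use independent randomness.

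\paragraph{General routine}
\begin{enumerate}
\item Draw the weights $w$ of Lemma~\ref{lem:pilot}. Draw independent Bernoulli variables $\xi_i$ with means $q_i=1\wedge25\pi_i$.
\item \emph{First round.} Read the labels for which $w_i>0$ or $\xi_i=1$.
\item Let $t_1$ minimize $F_w(t)=\sum_iw_i\,\ell(\inr{X_i,t}-Y_i)$, and compute
\[
\hat F=\sum_i\frac{\xi_i}{q_i}\,\ell(\inr{X_i,t_1}-Y_i).
\]
If $\hat F=0$, return $\hat t=t_1$.
\item Let $\hat R$ be the smallest power of two that is at least $1600\hat F/\eta$. Let $\Theta$ be the set of powers of two in $[\eta\hat R/(10^5d\Delta),\,4\hat R]$.
\item \emph{Second round.} Form $\tilde F$ as in \eqref{Ftilde}, with $p_i=1\wedge\alpha\sum_{\theta\in\Theta}\tau_i^\ell(\theta)$.
\item Return a minimizer $\hat t$ of $\tilde F$ over $\cC=t_1+\bB(\hat R)$.
\end{enumerate}
The labels of the first round are chosen without reference to the loss. Steps 3 and 6 are convex programs.

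\begin{Theorem}\label{thm:two}
Under Assumptions~\ref{as:design} and~\ref{as:loss}, the expected number of labels read by the routine is at most
\[
C\Big(\frac d{\eps^2}\log^4\frac d\eps+\frac d\eps\,\frac{\log(N/d)}{\log(1/\eps)}\Big).
\]
With probability at least $0.96$, $F(\hat t)\le(1+\eps)^2F^*$.
\end{Theorem}

Running the routine with $\eps/3$ gives \eqref{goal}.

\subsection{Application to Huber's loss}

\begin{Theorem}\label{thm:twoH}
If $\eps\le1/240$ and $N\ge d/\eps^2$, then
\[
c\Big(\frac d{\eps^2}+\frac d\eps\,\frac{\log(N/d)}{\log(1/\eps)}\Big)\le Q(N,d,\eps)\le C\Big(\frac d{\eps^2}\log^4\frac d\eps+\frac d\eps\,\frac{\log(N/d)}{\log(1/\eps)}\Big).
\]
\end{Theorem}

Two regimes appear.
\begin{enumerate}
\item When $\log(N/d)\le1/\eps$, Huber's loss costs $d/\eps^2$ labels up to powers of $\log(d/\eps)$, as the absolute loss does.
\item When $\log(N/d)\ge\eps^{-1}\log^5(d/\eps)$, the two bounds agree up to an absolute constant. The cost is then that of searching for the right scale, and Theorem~\ref{thm:oneH} gives $Q_1/Q\ge c/\eps$.
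\end{enumerate}

\section{Conclusion and perspectives}

The label complexity of Huber regression is the sum of two costs. Solving the problem at a known scale takes about $d/\eps^2$ labels. Excluding a hidden discrepancy takes $d/\eps$ labels at each of $\log(N/d)/\log(1/\eps)$ scales. A one-round procedure has to pay the larger price at every scale.

The exact power of $\log(d/\eps)$ in the first cost remains open, as does the optimal dependence on the failure probability. It would also be interesting to find the analogue of Theorem~\ref{thm:twoH} for non-homogeneous losses that grow faster than $u^2$.

\appendix

\section{Lower bounds for Huber's loss}\label{app:lower}

We prove the lower bounds in Theorems~\ref{thm:oneH} and~\ref{thm:twoH}. The term $d/\eps^2$ is known for the absolute loss \cite{CD21,PPP21}. We include its proof because the one-round bound needs it at every scale.

\paragraph{The design}
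Let $m=\lfloor1/(20\eps)\rfloor$, so that $m\ge12$ and $m\ge1/(40\eps)$. Set $n_k=100\,m^{5k-3}$ and $a_k=m^{-3k}$. Let $K$ be the largest integer with $2dn_K\le N$. Since $200m^2\le\eps^{-2}$, we have $K\ge1$. By maximality $N/d<200\,m^{5K+2}\le m^{10K}$, hence
\begin{equation}\label{K}
K\ge\frac{\log(N/d)}{10\log(1/\eps)} .
\end{equation}
For $j\le d$ and $k\le K$, the \emph{block} $(j,k)$ consists of $n_k$ copies of $a_k$ times the $j$-th basis vector. There are at most $N$ vectors in all. The loss splits as $F(t)=\sum_jF_j(t_j)$.

Fix $j$ and $k$, and suppose that the labels of the blocks $(j,k')$ with $k'\ne k$ vanish. Write $z=a_kt_j$. Using $H(u)\le|u|$ for $k'<k$ and $H(u)\le u^2/2$ for $k'>k$, these blocks contribute to $F_j(t_j)$ at most
\begin{equation}\label{others}
n_k|z|\sum_{l\ge1}m^{-2l}+\frac{n_kz^2}2\sum_{l\ge1}m^{-l}\le n_k\Big(\frac{2|z|}{m^2}+\frac{z^2}m\Big).
\end{equation}

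\paragraph{A hidden discrepancy}
Choose uniformly and independently a block $(j,k)$ and a sign $\varsigma$. Choose a uniform subset $\cO$ of this block with $n_k/m$ elements. Set $Y_i=\varsigma$ on $\cO$ and $Y_i=0$ elsewhere.

Take $z=\varsigma/m$ and set the other coordinates of $t$ to zero. The block $(j,k)$ then contributes exactly $\frac{n_k}{2m}(1-\frac1m)$. By \eqref{others} and $m\ge12$,
\[
F^*\le\frac{n_k}{2m}\Big(1-\frac1m+\frac6{m^2}\Big)\le\frac{n_k}{2m}\Big(1-\frac1{2m}\Big).
\]
If $\varsigma\hat t_j\le0$, the set $\cO$ alone gives $F(\hat t)\ge n_k/(2m)>(1+\eps)F^*$. Success therefore requires $\varsigma\hat t_j>0$.

Consider an adaptive procedure with budget $q$ and fix its internal randomness. When all answers are zero, it reads a fixed set of at most $q$ labels. Each index lies in $\cO$ with probability $1/(dKm)$. So this set meets $\cO$ with probability at most $q/(dKm)$. If it does not, the output does not depend on $\varsigma$. The probability of success is thus at most $1/2+q/(2dKm)$, and
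\begin{equation}\label{LB1}
Q(N,d,\eps)\ge dKm/3 .
\end{equation}

\paragraph{Noise at one scale}
Fix $k\le K$ and let $\rho=4/m$. Draw independent uniform signs $\varsigma_1,\dots,\varsigma_d$. Given these signs, the labels of the block $(j,k)$ are independent. They equal $2\varsigma_j$ with probability $(1+\rho)/2$ and $-2\varsigma_j$ otherwise. All other labels vanish.

Let $\beta_j$ be the average of $\varsigma_jY_i/2$ over the block $(j,k)$. Call $j$ \emph{typical} if $\beta_j\ge3/m$. By Chebyshev's inequality this fails with probability at most $m^2/n_k\le0.01$.

For $|z|\le1$ the block $(j,k)$ contributes $n_k(3/2-\beta_j\varsigma_jz)$, and the other blocks have zero derivative at $0$. Let $j$ be typical. By convexity, $F_j(t_j)\ge F_j(0)=3n_k/2$ whenever $\varsigma_jt_j\le0$. Taking $z=\varsigma_j$ in \eqref{others} gives $\min F_j\le3n_k/2-n_k/m$.

Call $j$ \emph{wrong} if $\varsigma_j\hat t_j\le0$. Since $F^*\le3dn_k/2$, on the event \eqref{goal} at most $3\eps md/2\le0.075\,d$ indices are both typical and wrong. For a procedure that succeeds with probability $2/3$, the expected proportion of wrong indices is therefore at most $1/3+0.075+0.01<0.42$.

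We may assume that no label is read twice. Let $q_{j,k}$ be the expected number of labels read in the block $(j,k)$. Let $P_j^\pm$ be the law of the transcript, internal randomness included, given $\varsigma_j=\pm1$. One label of this block has Kullback--Leibler divergence $\rho\log\frac{1+\rho}{1-\rho}\le3\rho^2$ between the two signs. By convexity of the divergence and the chain rule, $\mathrm{KL}(P_j^+\|P_j^-)\le6\rho^2q_{j,k}$.

Index $j$ is wrong with probability at least $(1-\mathrm{TV}(P_j^+,P_j^-))/2$. Pinsker's and Jensen's inequalities give
\[
0.16\le\frac1d\sum_j\mathrm{TV}(P_j^+,P_j^-)\le\Big(\frac{3\rho^2}d\sum_jq_{j,k}\Big)^{1/2},
\qquad\text{so}\qquad\sum_jq_{j,k}\ge\frac{dm^2}{2000}.
\]
Hence $Q(N,d,\eps)\ge dm^2/2000$. With \eqref{K} and \eqref{LB1}, this proves the lower bound in Theorem~\ref{thm:twoH}.

For a one-round procedure, the numbers $q_{j,k}$ do not depend on the law of the labels. The last inequality then holds for all $k\le K$ at once, and $Q_1(N,d,\eps)\ge Kdm^2/2000$. This proves the lower bound in Theorem~\ref{thm:oneH}. \qed

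\section{Properties of the weights}\label{app:weights}

\begin{proof}[Proof of Lemma~\ref{lem:weights}]
a) We follow the contraction argument of \cite{CP15}. Write $\cT=\cT_\theta^\varphi$. The function $\varphi(v)/v^2$ is non-increasing, and it decreases by a factor at most $\lambda$ when $v$ is multiplied by $\lambda\ge1$. So $\cT$ preserves the coordinatewise order and $\cT(\lambda s)\le\sqrt\lambda\,\cT(s)$. It is therefore a $1/2$-contraction for the complete metric $\max_i|\log(s_i/s_i')|$, and its iterates converge to a unique fixed point.

If $\cT(s)\ge s$, the iterates started at $s$ increase, which gives the second claim. For the third, take $s=s^\varphi(\theta)$ and note that $\cT^\varphi_{\lambda\theta}(\sqrt\lambda s)\ge\cT^\varphi_{\lambda\theta}(s)=\sqrt\lambda s$.

b) With $M=M_\varphi(s)$, take $y=\theta^{-1/2}M^{1/2}h$ and $e_i=\theta^{1/2}M^{-1/2}X_i/s_i$. The fixed point equation says that $\|e_i\|_2=1$. Also $\sum_i\tau_ie_ie_i^\top=M^{-1/2}MM^{-1/2}=I_d$.

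c) The first inequality is \eqref{scale}. The second follows from $\varphi_0(\inr{e_i,y})\ge\inr{e_i,y}^2/(1\vee\|y\|_2)$.

d) The first claim is c) with $w_i=\kappa=1$. If $\|y\|_2\le1$, then $|\inr{e_i,y}|\le1$. By \eqref{scale} and the Cauchy--Schwarz inequality, $\Phi_\varphi(h)\le\theta\sum_i\tau_i|\inr{e_i,y}|\le\theta\sqrt d$.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:dom}]
Let $s=s^\ell(\theta)$ and $\beta=\tau_i^\ell(\theta)\le1$. We may assume $\beta>d/N$. Put $v=s/s_i$. By \eqref{scale}, $\ell(s_j)\ge\ell(s_i)\varphi_0(v_j)$ for all $j$, so $M_\ell(s)\succeq\ell(s_i)s_i^{-2}M_{\varphi_0}(v)$. Inverting gives
\[
X_j^\top M_{\varphi_0}(v)^{-1}X_j\ge\frac{\ell(s_i)}{s_i^2}\,\frac{s_j^2}\theta=\beta v_j^2 .
\]
Choose $k$ with $1/\beta\le2^k<2/\beta$. Then $0\le k\le\lceil\log_2(N/d)\rceil$ and $\cT^{\varphi_0}_{2^k}(v)\ge v$. By Lemma~\ref{lem:weights} a), $s_i^0(2^k)\ge v_i=1$. Hence $\tau_i^0(2^k)\ge2^{-k}>\beta/2$. The bound on $\sum_i\sigma_i$ follows from Lemma~\ref{lem:weights} b).
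\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:infl}]
Assume that $v=|\inr{X_i,h}|/\eta$ is positive, and let $\theta=\Phi_{\varphi_0}(h/v)$. By \eqref{scale}, $\Phi(h)\ge\theta\,\ell(v)$. It is thus enough to show that $\pi_i\ge\eta/\theta$. This is clear if $\theta\ge N/d$.

Otherwise, let $\theta'$ be the smallest number of the form $\eta^{-k}$, $k\ge0$, that is at least $\theta$. Its exponent satisfies $k\le k_1$. Lemma~\ref{lem:weights} d), applied to $h/v$, gives $s_i^0(\theta)\ge\eta$. Part a) then gives
\[
s_i^0(\theta')\ge\eta\sqrt{\theta'/\theta}.
\]
If $\theta<\eta$, then $\theta'=1$ and $s_i^0(1)\ge\sqrt\eta$. This would give $\tau_i^0(1)\ge\eta$ and $\pi_i\ge1$, which is excluded. So $\theta\ge\eta$, and therefore $\theta'\le\theta/\eta$. The right-hand side of the display is then at most $1$. Hence $\tau_i^0(\theta')\ge\eta^2/\theta$ and $\pi_i\ge\eta/\theta$.
\end{proof}

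\begin{proof}[Proof of Lemma~\ref{lem:pilot}]
We use the matrix Chernoff bound \cite{Tropp12}. If independent random matrices satisfy $0\preceq Z_l\preceq bI_d$ and $\sum_l\E Z_l=I_d$, then $\sum_lZ_l\succeq I_d/2$ with probability at least $1-de^{-1/(8b)}$.

For each integer $k$ with $-1\le k\le\log N/\log(2d)$, let $\theta_k=(2d)^k$. Let $\tau_i,e_i$ be given by Lemma~\ref{lem:weights} for $\varphi_0$ at scale $\theta_k$. Draw $m_0=\lceil8d\log(2d)\rceil$ independent indices with law $(\tau_i/d)_i$. Let $w_i^{(k)}$ be $d/(m_0\tau_i)$ times the number of occurrences of $i$. Then $\E w_i^{(k)}=1$, and
\[
\sum_iw_i^{(k)}\tau_ie_ie_i^\top\succeq I_d/2
\]
with probability at least $1/2$. This event does not involve the labels, and we redraw until it occurs. The conditioning at most doubles $\E w_i^{(k)}$.

Put $w=\sum_kw^{(k)}$. The number of scales is at most $2+\log N/\log(2d)\le2\log(eN)$. This gives the bounds on $\E w_i$ and on the support.

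Let $h\ne0$, and let $v_1\ge\dots\ge v_N$ be the sorted values of $|\inr{X_i,h}|$. Choose $j$ maximizing $j\,\ell(v_j)$. Then $v_j>0$ and $\Phi(h)\le\log(eN)\,j\,\ell(v_j)$. One of our scales satisfies $\theta_k\sqrt d<j\le2d\,\theta_k\sqrt d$.

Since $\Phi_{\varphi_0}(h/v_j)\ge j>\theta_k\sqrt d$, Lemma~\ref{lem:weights} d) shows that the vector $y$ associated with $h/v_j$ has norm larger than $1$. By \eqref{scale} and Lemma~\ref{lem:weights} c),
\[
\sum_iw_i\,\ell(\inr{X_i,h})\ge\ell(v_j)\sum_iw_i^{(k)}\varphi_0\Big(\frac{\inr{X_i,h}}{v_j}\Big)\ge\frac{\ell(v_j)\,\theta_k}2\ge\frac{j\,\ell(v_j)}{4d^{3/2}} .\qedhere
\]
\end{proof}

\section{Proofs of the main theorems}\label{app:main}

\subsection{Proof of Proposition~\ref{prop:loc} and Theorem~\ref{thm:one}}

We first bound the sampling error on $t_\cC+\bB(R)$. Convexity then confines the minimizer to this set.

\paragraph{Stochastic argument}
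Define
\[
D=\sup_{h\in\bB(R)}\big|(\tilde F-F)(t_\cC+h)-(\tilde F-F)(t_\cC)\big| .
\]

\begin{Lemma}\label{lem:dev}
If $(p_i)$ covers the scale $R$ and $C_0$ is large enough, then $\E D\le\eps(R+V)/2000$.
\end{Lemma}

We use three classical inequalities \cite[Section 3.3 and Chapter 11]{LT91}. Let $\cN(T,\varrho,v)$ be the number of $\varrho$-balls of radius $v$ needed to cover $T$. Let $G$ be a standard Gaussian vector and $B_2$ the Euclidean unit ball of $\R^d$.
\begin{itemize}
\item \emph{Sudakov.} For bounded $T\subset\R^d$, $\log\cN(T,\|\cdot\|_2,v)\le Cv^{-2}\big(\E\sup_{y\in T}\inr{G,y}\big)^2$.
\item \emph{Dual Sudakov.} For any seminorm, $\log\cN(vB_2,\|\cdot\|,1)\le Cv^2(\E\|G\|)^2$.
\item \emph{Dudley.} Let $\epsilon_i$ be independent uniform signs. Suppose that $\sum_i(f_i(h)-f_i(h'))^2\le\varrho(h,h')^2$ on $T$ for a pseudo-metric $\varrho$, and that all $f_i$ vanish at a common point of $T$. Then $\E\sup_{h\in T}|\sum_i\epsilon_if_i(h)|\le C\int_0^\infty\sqrt{\log\cN(T,\varrho,v)}\,dv$.
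\end{itemize}

\begin{proof}[Proof of Lemma~\ref{lem:dev}]
\textbf{Step 1: reduction to an entropy integral.}
Let $r_i=\inr{X_i,t_\cC}-Y_i$ and $S=\{i:\delta_i=1,\ p_i<1\}$. Indices with $p_i=1$ do not contribute to $D$. By symmetrization,
\[
\E D\le2\,\E\sup_{h\in\bB(R)}\Big|\sum_{i\in S}\epsilon_if_i(h)\Big|,\qquad f_i(h)=\frac{\ell(r_i+\inr{X_i,h})-\ell(r_i)}{p_i}.
\]
Define
\[
\varrho(h,h')=\max_{i\in S}\Big(\frac{\ell(\inr{X_i,h-h'})}{p_i}\Big)^{1/2},\qquad \Omega=\sup_{h\in\bB(R)}\tilde F(t_\cC+h).
\]
By \eqref{tri}, $\varrho$ is a pseudo-metric and $(\ell(u)-\ell(u'))^2\le2\ell(u-u')(\ell(u)+\ell(u'))$. Hence $\sum_{i\in S}(f_i(h)-f_i(h'))^2\le4\Omega\,\varrho(h,h')^2$ on $\bB(R)$. We apply Dudley's inequality given $S$, and then the Cauchy--Schwarz inequality:
\begin{equation}\label{dud}
\E D\le C\sqrt{\E\Omega}\,\sqrt{\E I^2},\qquad I=\int_0^\infty\sqrt{\log\cN(\bB(R),\varrho,v)}\,dv .
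\end{equation}
By \eqref{FPhi}, $\Omega\le2V+2R+(\tilde F-F)(t_\cC)+D$. So
\begin{equation}\label{Omega}
\E\Omega\le2V+2R+\E D .
\end{equation}
The labels play no further role in this proof.

\textbf{Step 2: a seminorm at each scale.}
For $0\le j\le J$, let $\theta_j=2^{-j}R$ and $v_j=\sqrt{\theta_j/\alpha}$. Set
\[
\Gamma=\sum_{j=0}^J\sum_{i\in S}\frac{\alpha\,\tau_i^\ell(\theta_j)}{p_i},\qquad\Lambda=\log\big(2d(1+\Gamma)\big).
\]
Since $\E\Gamma\le(J+1)\alpha d$, Jensen's inequality gives $\E\Lambda\le C\log(2\alpha d)$.

Fix $j$, and use the notation $s_i,\tau_i,e_i,y$ of Lemma~\ref{lem:weights} for $\ell$ at scale $\theta_j$. For $i\in S$ we have $c_i:=\alpha\tau_i/p_i\le1$, because $(p_i)$ covers $R$. Define $\|y\|_{(j)}=\max_{i\in S}\sqrt{c_i}\,|\inr{e_i,y}|$.

If $\|y\|_{(j)}\le\lambda\le1$, then for $i\in S$, two uses of \eqref{scale} give
\[
\ell(\inr{X_i,h})\le\lambda\,\ell(s_i/\sqrt{c_i})\le\lambda\,\ell(s_i)/c_i=\lambda\,p_i\theta_j/\alpha .
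\]
Thus
\begin{equation}\label{compare}
\|y-y'\|_{(j)}\le\lambda\le1\quad\Longrightarrow\quad\varrho(h,h')\le\sqrt\lambda\,v_j .
\end{equation}
For $k\ge2$, we have $\E_G\|G\|_{(j)}\le\sqrt k\,(\sum_{i\in S}c_i^{k/2})^{1/k}\le\sqrt k\,\Gamma^{1/k}$. Taking $k=2+\log(1+\Gamma)$ gives $(\E_G\|G\|_{(j)})^2\le C\Lambda$.

\textbf{Step 3: covering at each scale.}
Let $\nu=2^j$ and $h\in\bB(R)$, and write $z_i=\inr{e_i,y}$. Lemma~\ref{lem:weights} c) gives $\sum_i\tau_i\varphi_0(z_i)\le\nu$ and $\|y\|_2\le\nu$. Split $y=\sum_i\tau_iz_ie_i$ as $y^-+y^+$, where $y^-$ collects the terms with $|z_i|\le1$. Since $\sum_i\tau_ie_ie_i^\top=I_d$, the Cauchy--Schwarz inequality gives
\[
\|y^-\|_2^2\le\sum_{|z_i|\le1}\tau_iz_i^2\le\nu .
\]
For $y^+$ we have $\sum_{|z_i|>1}\tau_i|z_i|\le\nu$ and $|z_i|\le\nu$. With $b=\sqrt{2\log(2d)}$,
\[
\inr{G,y^+}\le\nu b+\nu\sum_i\tau_i\,|\inr{G,e_i}|\,\mathbf 1\{|\inr{G,e_i}|>b\}.
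\]
The right-hand side does not depend on $h$. Its expectation is at most $\nu b+\nu de^{-b^2/2}\le2\nu b$.

By Sudakov's inequality, all the vectors $y^+$ are covered by $\exp(C\nu\log(2d))$ Euclidean balls of radius $\sqrt\nu$. The concentric balls of radius $2\sqrt\nu$ cover all the vectors $y$. By the dual inequality, each of these balls is covered by $\exp(C\nu\Lambda)$ unit balls of $\|\cdot\|_{(j)}$. So the image of $\bB(R)$ is covered by $\exp(C2^j\Lambda)$ such unit balls. By \eqref{compare},
\[
\log\cN(\bB(R),\varrho,v_j)\le C2^j\Lambda .
\]

\textbf{Step 4: conclusion.}
For $j=0$ we have $\|y\|_{(0)}\le\|y\|_2\le1$, so the integrand of $I$ vanishes for $v\ge v_0$. Each interval $[v_j,v_{j-1}]$ contributes at most $Cv_j\sqrt{2^j\Lambda}=Cv_0\sqrt\Lambda$.

For $v<v_J$, let $\lambda=v^2/v_J^2$. A unit ball of $\|\cdot\|_{(J)}$ is covered by $(3/\lambda)^d$ balls of radius $\lambda$. By \eqref{compare},
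\[
\log\cN(\bB(R),\varrho,v)\le C2^J\Lambda+d\log(3v_J^2/v^2).
\]
Since $2^J\ge d$, the interval $[0,v_J]$ also contributes at most $Cv_0\sqrt\Lambda$. Altogether,
\[
\E I^2\le C\omega^2R,\qquad\text{where}\qquad\omega^2=\frac{\log^2(2d)\log(2\alpha d)}\alpha\le C\eps^2\,\frac{\log C_0}{C_0}.
\]
Inserting this and \eqref{Omega} in \eqref{dud} gives $\E D\le C\omega\sqrt{R(V+R+\E D)}$. As $\E D$ is finite, $\E D\le C(\omega+\omega^2)(R+V)$. The claim follows for $C_0$ large enough.
\end{proof}

\paragraph{Deterministic argument}
By Markov's inequality, $D\le\eps(R+V)/20$ with probability at least $0.99$. Assume that this holds, and let $\hat t$ minimize $\tilde F$ over $\cC$.

Suppose that $\Phi(\hat t-t_\cC)>R$. This is only possible in the case $R\ge8V$. The segment from $t_\cC$ to $\hat t$ then contains a point $t'$ with $\Phi(t'-t_\cC)=R$. By convexity $\tilde F(t')\le\tilde F(t_\cC)$, so $F(t')\le V+D$. By \eqref{FPhi},
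\[
\frac R2\le F(t')+V\le2V+\frac{R+V}{20}<\frac R2 ,
\]
which is impossible. Therefore $\hat t\in t_\cC+\bB(R)$, and $F(\hat t)\le V+D$. This proves Proposition~\ref{prop:loc}.

In Theorem~\ref{thm:one}, Lemma~\ref{lem:dom} bounds the expected number of labels and shows that $(p_i)$ covers every scale. If $F^*>0$, apply Proposition~\ref{prop:loc} with $\cC=\R^d$ and $R=8F^*$. If $F^*=0$, apply it with $R=1$. The minimizers of $\tilde F$ then form a bounded affine subspace containing $t^*$, so $\hat t=t^*$. \qed

\subsection{Proof of Proposition~\ref{prop:out} and Theorem~\ref{thm:two}}

\paragraph{Deterministic argument}
We prove Proposition~\ref{prop:out}. Let $h=t^*-t$ and $u_i=\inr{X_i,h}$, so that $F(t)-F^*=\sum_i[\ell(r_i)-\ell(r_i+u_i)]$.

Let $i\in\cO$, so that $\pi_i<1$. By Assumption~\ref{as:loss}, the subgradients of $\ell$ at $r\ne0$ are at most $2\ell(r)/|r|$ in absolute value. Convexity gives $\ell(r)-\ell(r+u)\le2|u|\,\ell(r)/|r|$. If $|u|\le\eta|r|$, this is at most $2\eta\,\ell(r)$. Otherwise it is at most $2\eta\,\ell(u/\eta)$, because $\ell(v)/v$ is non-decreasing. By Lemma~\ref{lem:infl},
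\[
\ell(r_i)-\ell(r_i+u_i)\le2\eta\,\ell(r_i)+2\pi_i\Phi(h).
\]
This also holds when $r_i=0$. Moreover $\ell(u_i)\le\eta\,\ell(u_i/\eta)\le\pi_i\Phi(h)$, so
\[
\sum_{i\notin\cO}\ell(u_i)\ge(1-\pi(\cO))\,\Phi(h).
\]

For $i\notin\cO$, \eqref{tri} gives $\ell(r_i)-\ell(r_i+u_i)\le2\ell(r_i)-\ell(u_i)/2$. Summing over all $i$,
\[
F(t)-F^*\le2\sum_{i\notin\cO}\ell(r_i)+2\eta F(t)+\Big(\frac52\,\pi(\cO)-\frac12\Big)\Phi(h).
\]
The last term is non-positive when $\pi(\cO)\le1/5$. \qed

\paragraph{Stochastic arguments}
We show that, with probability at least $0.97$, the first round satisfies
\begin{align}
&F(t_1)\le\Delta F^*,\label{E1}\\
&\hat F\le100\,F(t_1),\label{E2}\\
&F(t_1)\le(1+\eps)F^*\quad\text{or}\quad\hat F\ge\eta F(t_1)/400 .\label{E3}
\end{align}

By Markov's inequality, $F_w(t^*)\le400\log(eN)F^*$ with probability at least $0.99$. By \eqref{tri} and the definition of $t_1$,
\[
\sum_iw_i\,\ell(\inr{X_i,t_1-t^*})\le4F_w(t^*).
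\]
Lemma~\ref{lem:pilot} then gives $\Phi(t_1-t^*)\le6400\,d^{3/2}\log^2(eN)F^*$, and \eqref{E1} follows from \eqref{FPhi}.

Now condition on $w$, which fixes $t_1$ and its residuals $r_i$. The mean of $\hat F$ is $F(t_1)$, so \eqref{E2} holds with probability at least $0.99$.

For \eqref{E3}, assume that $F(t_1)>(1+\eps)F^*$. Then $F(t_1)-F^*\ge4\eta F(t_1)$. Put
\[
U=\eta F(t_1)/400,\qquad\cO=\{i:\ q_i<1\text{ and }\ell(r_i)>q_iU\}.
\]
There are two cases.
\begin{enumerate}
\item Suppose that $\sum_{i\in\cO}q_i\ge5$. With probability at least $1-e^{-5}\ge0.99$, some $i\in\cO$ has $\xi_i=1$, and then $\hat F>U$.
\item Otherwise $\pi(\cO)\le1/5$, since $q_i=25\pi_i$ on $\cO$. Proposition~\ref{prop:out} gives $A:=\sum_{i\notin\cO}\ell(r_i)\ge\eta F(t_1)=400U$. The variable $\sum_{i\notin\cO}\xi_i\ell(r_i)/q_i$ has mean $A$ and variance at most $UA$. By Chebyshev's inequality, it is at least $A/2\ge U$ with probability at least $1-4U/A\ge0.99$.
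\end{enumerate}
This proves \eqref{E3}.

\paragraph{The second round}
Condition on a first round satisfying \eqref{E1}--\eqref{E3}. If $\hat F=0$, then \eqref{E3} shows that $t_1$ satisfies \eqref{goal}. Assume that $\hat F>0$. By \eqref{E1} and \eqref{E2}, $F^*>0$.

Let $t_\cC$ minimize $F$ over $\cC$ and let $V=F(t_\cC)$. We claim that $V\le(1+\eps)F^*$. In the first case of \eqref{E3}, this holds because $t_1\in\cC$. In the second case, \eqref{FPhi} gives $\Phi(t^*-t_1)\le4F(t_1)\le\hat R$, so $t^*\in\cC$.

Let $R$ be the minimum of $4\hat R$ and the smallest power of two that is at least $8V$. Then $R$ is a power of two and $R\le16V$. Either $R\ge8V$, or $R=4\hat R$. In the latter case $\cC\subset t_\cC+\bB(R)$ by \eqref{tri}.

By \eqref{E1} and \eqref{E2}, $\hat R\le3200\hat F/\eta\le3.2\cdot10^5\,\Delta V/\eta$. Hence $R\ge\eta\hat R/(4\cdot10^4\Delta)$. Since $2^J<2d$, all the scales $2^{-j}R$ with $0\le j\le J$ belong to $\Theta$. So $(p_i)$ covers $R$. By Proposition~\ref{prop:loc}, with conditional probability at least $0.99$,
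\[
F(\hat t)\le(1+\eps)V\le(1+\eps)^2F^*.
\]
The overall probability of failure is at most $0.04$.

\paragraph{Number of labels}
Write $L=\log(d/\eps)$ and $x=\log(N/d)$. By Lemma~\ref{lem:pilot} and \eqref{sumpi}, the first round reads on average at most
\[
Cd\big(\log(2d)+x\big)+C\,\frac d\eps\Big(1+\frac x{\log(1/\eps)}\Big)
\]
labels. This is within the stated bound, because $\eps\log(1/\eps)\le1$.

The second round reads on average at most $\alpha d|\Theta|$ labels, and
\[
|\Theta|\le C\log(d\Delta/\eta)\le C\big(L+\log(1+x)\big).
\]
For every $b>0$ we have $\log(1+x)\le\log b+(1+x)/b$. Taking $b=L^4/\eps$ gives $|\Theta|\le C\big(L+\eps(1+x)/L^4\big)$. Therefore
\[
\alpha d|\Theta|\le C\,\frac d{\eps^2}L^4+C\,\frac d\eps\,\frac{1+x}L .
\]
Since $L\ge\log(1/\eps)$, Theorem~\ref{thm:two} follows. \qed

\medskip
The upper bounds in Theorems~\ref{thm:oneH} and~\ref{thm:twoH} follow from Theorems~\ref{thm:one} and~\ref{thm:two} with $\ell=H$, using the stopping rule given after Theorem~\ref{thm:one}.

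\end{document}
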